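# The unstable homology of Brauer and partition algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homology of the Brauer, walled Brauer, partition and Jones annular algebras is known to agree with that of a finite group in a range of degrees. We express the difference in all degrees, over every commutative ring and for every loop parameter. This gives the sharp range, which is twice the known one, and a necessary and sufficient condition for agreement in all degrees. For the partition algebras we compute all Betti numbers over every field.

## 1. Introduction

Let $R$ be a commutative ring and let $\delta\in R$ be the loop parameter. Each algebra $A$ in the table below has a basis of diagrams, and its permutation diagrams form a group $G$. The trivial module $\mathbf 1$ is $R$, with permutations acting as $1$ and all other diagrams as $0$. Put $H_*(A)=\operatorname{Tor}^A_*(\mathbf 1,\mathbf 1)$. Since $RG$ is a retract of $A$, this contains $H_*(G;R)$ as a summand.

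| $A$ | $G$ | $\Gamma$ | $\nu$ |
|---|---|---|---|
| partition algebra $P_h$, $h\ge1$ | $S_h$ | $S_h$ | $h(h-1)$ |
| Brauer algebra $\mathrm{Br}_{2h}$, $h\ge1$ | $S_{2h}$ | $S_2\wr S_h$ | $h(h-1)$ |
| walled Brauer algebra $\mathrm{Br}_{h,h}$, $h\ge1$ | $S_h\times S_h$ | $S_h$ | $h(h-1)$ |
| Jones annular algebra $J_{2h}$, $h\ge2$ | $C_{2h}$ | $C_h$ | $0$ for odd $h$; $2$ for even $h$ |

In each row $\Gamma$ permutes $h$ objects. Let $\chi$ be the sign of this action.

### Previous results

In all four rows it is known that $H_i(A)\cong H_i(G;R)$ for all $i$ if $\delta$ is a unit. For arbitrary $\delta$ the best known range is $i\le h-1$. These results are due to:

- Boyd–Hepworth–Patzt [BHP1] for Brauer algebras;
- Boyd–Hepworth–Patzt [BHP2] and Boyde [B2] for partition algebras;
- Fisher–Graves [FG] for walled Brauer algebras;
- Boyde [B2] for Jones annular algebras.

The remaining members of these families, namely those with an odd number of strands and $\mathrm{Br}_{r,s}$ with $r\ne s$, have the homology of $G$ in all degrees [B1, B2, FG].

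Fisher and Graves note that the Brauer range is sharp on two strands, and that sharpness is not known for larger even numbers. Beyond the stable range, Boyd, Boyde, Randal-Williams and Sroka [BBRS] expressed the homology of even Temperley–Lieb algebras through a complex of planar loops, and found a small model for that complex. They anticipate analogues for other diagram algebras.

### New results

Section 2 defines an explicit complex $L$ of free $R$-modules, spanned by closed strings of diagrams. It is the analogue of the loop complex of [BBRS]. Let $W=C_*(\Gamma;R_\chi)$ be the standard chain complex of $\Gamma$, twisted by $\chi$.

**Theorem A.** In each row, for all $R$, $\delta$ and $i$,
$$H_i(A)\cong H_i(G;R)\oplus H_{i-2h+1}(W\otimes_R L\otimes_R W).$$
Moreover $H_0(L)=R/(\delta)$, and $\delta$ annihilates $H_*(L)$.

**Theorem B.**

1. The map $H_i(G;R)\to H_i(A)$ is an isomorphism for $i\le 2h-2$. For $i=2h-1$ its cokernel is $R/(2,\delta)$ if $\chi$ is nontrivial, and $R/(\delta)$ if $\chi$ is trivial.
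2. The map is an isomorphism in all degrees if and only if $(\delta,\nu)=R$.
3. In the first three rows, let $R$ be a field of odd characteristic $p$ dividing $h(h-1)$, and let $\delta=0$. Then the map first fails to be an isomorphism in degree $2h-1+2(p-2)\lfloor h/p\rfloor$.

For example, over $\mathbb Z$ with $\delta=0$ and $n\ge4$ even, $\mathrm{Br}_n$ has the homology of $S_n$ through degree $n-2$, and
$$H_{n-1}(\mathrm{Br}_n)\cong H_{n-1}(S_n;\mathbb Z)\oplus\mathbb Z/2.$$

Now consider partition algebras over a field $k$. By Theorem B, the only cases left are $P_1=k[x]/(x^2)$ at $\delta=0$, and $\delta=0$ in characteristic $p>0$. To state the answer we recall the homology of symmetric groups.

For $d\ge1$, define a set $\mathcal G_d$ of symbols recursively. It contains $\iota$, of degree $d$ and weight $1$. If it contains $g$, of degree $|g|$ and weight $w$, then it contains the following symbols of weight $pw$.

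- For $p=2$: the symbols $Q^sg$ of degree $|g|+s$, for $s>|g|$. If $g=Q^{s'}g'$, we require $s\le 2s'$.
- For odd $p$: the symbols $\beta^\epsilon Q^sg$ of degree $|g|+2s(p-1)-\epsilon$, for $\epsilon\in\{0,1\}$ and $2s>|g|$. If $g=\beta^{\epsilon'}Q^{s'}g'$, we require $s\le ps'-\epsilon'$.

We use two classical theorems.

**(M)** [CLM, Part I, §4] The algebra $\bigoplus_w H_{*-dw}(S_w;k_{\mathrm{sgn}^d})$, graded by degree and by weight $w$, with product induced by $S_v\times S_w\to S_{v+w}$, is free graded-commutative on $\mathcal G_d$. For $p=2$ this means polynomial.

**(Q)** [Q, §3] The space $H_*(S_w;k)$ is spanned by the images of the homology of elementary abelian $p$-subgroups.

Call $g\in\mathcal G_2$ *exterior* if $p$ and $|g|$ are both odd. Let $\mathcal Y$ consist of the exterior generators and the powers $g^{p^b}$, $b\ge0$, of the other generators.

Fix $n\ge1$. Let $y\in\mathcal Y$ have degree $m$ and weight $w\le n$. If $y$ is not exterior, call it *truncated* when $(p-1)w\le n$, and *polynomial* otherwise. Put $z=u^wt^m$, and for $J\ge1$ define
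$$\varphi_{y,J}=\begin{cases}
\dfrac{1+z}{1-t^{m-1}}& y\text{ exterior},\ J\le w,\\[2mm]
\dfrac{1+t^{m-1}}{1-z}& y\text{ polynomial},\ J\le w,\\[2mm]
\dfrac{(1+t^{m-1})(1-z^p)}{(1-z)(1-t^{pm-2})}& y\text{ truncated},\ J\le w,\\[2mm]
\dfrac{1+t^{m-1}z^{p-1}}{1-t^{pm-2}}& y\text{ truncated},\ w<J\le(p-1)w,\\[2mm]
1&\text{otherwise.}
\end{cases}$$
Let $\Phi_J(u,t)$ be the product of $\varphi_{y,J}$ over all $y$ of weight at most $n$. Writing $[u^i]$ for the coefficient of $u^i$, set
$$N(t)=\sum_{J=1}^n\ \sum_{i=n-J+1}^{n}[u^i]\,\frac{\Phi_J-\Phi_{J+1}}{1+tu^J},\qquad
\ell_n(t)=\frac{\Phi_1(0,t)}{1-t^{-1}N(t)}.$$

**Theorem C.** Let $k$ have characteristic $p>0$ and let $\delta=0$. Let $a_n(t)$ and $s_n(t)$ be the Poincaré series of $H_*(S_n;k)$ and $H_*(S_n;k_{\rm sgn})$, both given by (M). Then
$$\sum_i\dim H_i(P_n)\,t^i=a_n(t)+t^{2n-1}s_n(t)^2\,\ell_n(t).$$
For $n\ge2$ there is a dichotomy. If $p\nmid n(n-1)$, then $H_*(P_n)=H_*(S_n;k)$. If $p\mid n(n-1)$, then $\limsup_i(\dim H_i(P_n))^{1/i}>1$.

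For $n=p=2$ the series is
$$\frac{1-t}{1-2t+t^2-t^3}=1+t+t^2+2t^3+4t^4+7t^5+12t^6+\cdots.$$
We do not compute $H_*(L)$ in closed form for the other three families. Theorem B does not require this.

### Method

The starting point is the use of vacancies by Belletête and Saint-Aubin [BS]. In their dilute Temperley–Lieb algebra every layer of the filtration by through strings contains an idempotent, even when loops have value zero. For the bottom layer this is the completely vacant diagram.

We enlarge $A$ in the same way. Keeping one vacancy pattern for each number of occupied points gives the algebra $\Lambda$ of a truncated diagram category, as indicated in the conclusion of [BS]. The algebra $\Lambda$ has the homology of $G$, and $A$ is recovered, up to Morita equivalence, by deleting the vacant idempotent. Theorem A measures the effect of that deletion.

## 2. The algebra with vacancies

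A *diagram* $i\to j$ is a set partition of $i$ source points and $j$ target points. Diagrams compose by concatenation, and each closed component is replaced by a factor $\delta$. We use five kinds of diagrams:

- *partition*: all diagrams;
- *rook*: every block is a singleton, or has one source and one target point;
- *Brauer*: every block is a pair;
- *walled*: Brauer diagrams on alternately coloured points, in which through strings join equal colours and other strings join opposite colours;
- *annular*: Brauer diagrams that can be drawn without crossings in an annulus.

Put $c=1$ for the first two kinds and $c=2$ for the others, and let $n=ch$. The objects are $0,c,\dots,n$. Define
$$\Lambda=\bigoplus_{i,j}\operatorname{Hom}(i,j).$$
Let $e_j$ be the identity of $j$, so that $e_j\Lambda e_i=\operatorname{Hom}(i,j)$. Put $e=e_0$ and $f=1-e$. Then $e\Lambda e=R$, and the algebras in the table are $A=e_n\Lambda e_n$. Rook diagrams are needed only in Section 4.

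Let $Z$ be the augmented normalized bar complex of $\Lambda f$ and $f\Lambda$ over $f\Lambda f$:
$$Z_0=\Lambda,\qquad Z_r=\Lambda f\otimes\overline{f\Lambda f}^{\,\otimes(r-1)}\otimes f\Lambda\quad(r\ge1).$$
Here tensor products are over $\bigoplus_j Re_j$, and the bar denotes the quotient by identity diagrams. This is a form of Drinfeld's dg quotient [D]. The usual contracting homotopies show:

$$Zf\text{ is contractible as a complex of left }\Lambda\text{-modules, and }fZ\text{ as a complex of right }\Lambda\text{-modules.}\tag{1}$$

**Definition.** $L=eZe$.

Thus $L_0=R$. For $r\ge1$, the module $L_r$ is free on strings of non-identity diagrams $0\to j_1\to\dots\to j_r\to0$ with all $j_i>0$. The differential is the alternating sum of the compositions at the $j_i$.

### Standard modules

We use the usual triangular decomposition of diagram categories; see [SS]. A *through block* is a block meeting both sides. A diagram $i\to j$ is *up* if it has $i$ through blocks, and *down* if it has $j$ through blocks. Let $G_j$ be the group of permutation diagrams on $j$.

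Up diagrams span a subalgebra $U$, and down diagrams span a subalgebra $D$. Both contain $\Lambda_0=\prod_jRG_j$. Both also project onto $\Lambda_0$, by killing non-permutation diagrams.

A diagram with $r$ through blocks is a down diagram to $r$ followed by an up diagram from $r$. This factorization is unique up to $G_r$, which acts freely on each factor. Hence
$$\Lambda\cong U\otimes_{\Lambda_0}D,$$
where $U$ is a projective right $\Lambda_0$-module and $D$ is a projective left $\Lambda_0$-module. In particular, $\Lambda$ is projective as a left $U$-module and as a right $D$-module.

For a left $\Lambda_0$-module $V$ and a right $\Lambda_0$-module $V'$, put
$$\Delta(V)=\Lambda\otimes_DV=U\otimes_{\Lambda_0}V,\qquad \Delta'(V')=V'\otimes_U\Lambda.$$

**Lemma 1.** The natural map $\operatorname{Tor}^{\Lambda_0}_*(V',V)\to\operatorname{Tor}^\Lambda_*(\Delta'(V'),\Delta(V))$ is an isomorphism.

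*Proof.* The map factors through $\operatorname{Tor}^U_*(V',U\otimes_{\Lambda_0}V)$. Both steps are flat base change isomorphisms, by the projectivity statements above. ∎

Regard $\mathbf 1$ as a $\Lambda$-module supported at the object $n$. It equals $\Delta(\mathbf 1)$ on the left and $\Delta'(\mathbf 1)$ on the right. Therefore
$$H_*(G;R)\xrightarrow{\ \cong\ }\operatorname{Tor}^\Lambda_*(\mathbf 1,\mathbf 1).\tag{2}$$

### A Koszul complex

The following complex is a relative of the cup complexes of [Sr, BBRS] and the Mayer–Vietoris complex of [B2].

For an object $m$, let $X_j(m)$ be spanned by symbols $(\pi;b_1\wedge\dots\wedge b_j)$, alternating in the $b_i$. Here $\pi$ is a diagram $0\to m$ and the $b_i$ are distinct *marked* blocks of $\pi$. In the annular case $\pi$ is a noncrossing chord diagram in a disc, and we require the marked chords to border a common region. Put
$$\partial(\pi;b_1\wedge\dots\wedge b_j)=\sum_i(-1)^{i-1}(\pi;b_1\wedge\dots\wedge\widehat{b_i}\wedge\dots\wedge b_j).$$
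Composition with an up diagram neither merges nor closes blocks. It makes $X_j=\bigoplus_mX_j(m)$ a left $U$-module, and $\partial$ is $U$-linear.

Put $K_j=X_j(cj)$, a $\Lambda_0$-module supported at $cj$. Let $R_0$ denote $R$ supported at the object $0$.

**Lemma 2.** We have $X_j\cong U\otimes_{\Lambda_0}K_j$, and
$$0\to X_h\to\dots\to X_0\to R_0\to0$$
is exact. In the four rows of the table, $K_h\cong\operatorname{Ind}_\Gamma^GR_\chi$.

*Proof.* A marked diagram is obtained by applying an up diagram to a fully marked diagram $0\to cj$ with $j$ blocks. This expression is unique up to $G_{cj}$. In the annular case, the common-region condition says exactly that the marked chords can be pulled into an inner disc, in which they again border a common region. This proves the first claim.

For $m>0$, the complex $X(m)$ is a direct sum over $\pi$. The summand for $\pi$ is the augmented chain complex of the simplicial complex of allowed sets of marked blocks. Outside the annular case, that complex is a nonempty simplex. In the annular case it consists of one simplex for each region, glued at single vertices along the dual tree of the chord diagram. It is contractible in both cases. Finally, $X(0)=R$.

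The group $G$ acts transitively on the diagrams underlying $K_h$. These are, respectively, the discrete partition, all perfect matchings, all matchings between the two colours, and the two matchings of cyclically adjacent points. The stabilizer is $\Gamma$, and it acts on $b_1\wedge\dots\wedge b_h$ by $\chi$. ∎

Reflection of diagrams gives a resolution $X'$ of $R_0$ by the right $D$-modules $K_j\otimes_{\Lambda_0}D$.

## 3. Proofs of Theorems A and B

### Proof of Theorem A

**Step 1: splitting off the group homology.** Each nonzero object $j<n$ is a retract of $j+c$, for every $\delta$. For partition diagrams, duplicate the last point and then merge the two copies. For the other three kinds, insert a cup at $(j+1,j+2)$ and then a cap at $(j,j+1)$. No closed component is formed.

Thus $e_n$ is a full idempotent of $f\Lambda f$, and the middle map in
$$H_*(G;R)\to H_*(A)\to\operatorname{Tor}_*^{f\Lambda f}(\mathbf 1,\mathbf 1)\to\operatorname{Tor}_*^\Lambda(\mathbf 1,\mathbf 1)\tag{3}$$
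is an isomorphism. The composite is an isomorphism by (2).

Let $M'$ and $M$ be right and left projective $\Lambda$-resolutions of $\mathbf 1$. The complex $M'\otimes_\Lambda Z\otimes_\Lambda M$ is the cone of
$$\operatorname{Bar}(M'f,f\Lambda f,fM)\to M'\otimes_\Lambda M.$$
All modules here are $R$-projective, so this map induces the last arrow of (3). Hence
$$H_i(A)\cong H_i(G;R)\oplus H_{i+1}(M'\otimes_\Lambda Z\otimes_\Lambda M).\tag{4}$$

**Step 2: choosing the resolutions.** Choose a $D$-resolution $M^D\to\mathbf 1$ whose terms are sums of modules $De_j$. Put $M=\Lambda\otimes_DM^D$. This resolves $\Delta(\mathbf 1)=\mathbf 1$.

For $j>0$ we have $\operatorname{Hom}_D(De_j,De)=e_jDe=0$. So the summands with $j>0$ form a subcomplex, and we obtain a degreewise split exact sequence
$$0\to M_+\to M\to\Lambda e\otimes_RY\to0,\qquad Y=R_0\otimes_DM^D.$$
The terms of $M_+$ are sums of modules $\Lambda e_j$ with $j>0$.

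Compute $Y$ by replacing $R_0$ with $X'$. The $j$th column of $X'\otimes_DM^D$ is $K_j\otimes_{\Lambda_0}M^D$. Now $M^D$ is also a projective $\Lambda_0$-resolution of $\mathbf 1$, which is supported at $n$. So the columns with $j<h$ are acyclic. By Shapiro's lemma, column $h$ is equivalent to $W$. Therefore $Y\simeq W[h]$, where $[h]$ raises degrees by $h$. This is a chain homotopy equivalence, since both complexes are free and bounded below.

Choose $M'$, $M'_+$ and $Y'$ by reflection.

**Step 3: computing the cone.** By (1), the complexes $M'\otimes_\Lambda Z\otimes_\Lambda M_+$ and $M'_+\otimes_\Lambda Ze$ are acyclic. Thus
$$M'\otimes_\Lambda Z\otimes_\Lambda M\simeq Y'\otimes_ReZe\otimes_RY\simeq(W\otimes L\otimes W)[2h].$$
Substituting in (4) gives the formula.

**Step 4: the action of $\delta$.** Every composite $0\to j\to0$ with $j>0$ is a positive power of $\delta$. The composite $0\to c\to0$ is $\delta$ itself. Hence $H_0(L)=R/(\delta)$. The same two diagrams factor multiplication by $\delta$ on $eZe$ through $e_cZe$, which is acyclic by (1). ∎

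### Proof of Theorem B

Part 1 follows from Theorem A and the equality
$$H_0(W\otimes L\otimes W)=H_0(W)\otimes R/(\delta)\otimes H_0(W).$$

For part 2, we first show that for every field $k$,
$$H_*(\Gamma;k_\chi)\ne0\iff\nu=0\text{ in }k.\tag{5}$$
In characteristic $2$ both sides hold. In characteristic $0$ both say that $\chi$ is trivial. Suppose the characteristic $p$ is odd.

For $\Gamma=C_h$ with $h$ odd, $\chi$ is trivial. For $h$ even, a central element acts by $-1$, so the homology vanishes.

In the other rows the homology equals $H_*(S_h;k_{\rm sgn})$. Apply (M) with $d=1$. The generator $\iota$ has weight $1$ and square zero. All other generators have weight divisible by $p$, and $\beta Q^1\iota$ is a polynomial generator of weight $p$. So weight $h$ occurs exactly when $h\equiv0,1\pmod p$. This proves (5).

Suppose $(\delta,\nu)=R$. Since $\delta$ kills $H_*(L)$, the map $L\to L[1/\nu]$ is a quasi-isomorphism. The complex $C_*(\Gamma;\mathbb Z_\chi)[1/\nu]$ is free of finite type over $\mathbb Z[1/\nu]$, which is the zero ring if $\nu=0$. By (5) it is acyclic over every residue field, so it is contractible. Hence $W\otimes L\otimes W$ is acyclic.

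Conversely, suppose $(\delta,\nu)$ lies in a maximal ideal with residue field $k$. Then $W\otimes k$ and $L\otimes k$ have nonzero homology. By the Künneth formula, so does $(W\otimes L\otimes W)\otimes k$. A bounded-below acyclic complex of free modules is contractible, so $W\otimes L\otimes W$ cannot be acyclic.

For part 3, every generator in $\mathcal G_1$ of weight $w\ge p$ has degree at least $(2p-2)w/p$. This is immediate for $w=p$, and follows inductively from $|\beta^\epsilon Q^sg|\ge p|g|$. Write $h=mp+\epsilon$ with $\epsilon\in\{0,1\}$. Then $\iota^\epsilon(\beta Q^1\iota)^m$ has the least degree among monomials of weight $h$. It corresponds to $H_{m(p-2)}(S_h;k_{\rm sgn})$. Now apply Theorem A and the Künneth formula. ∎

## 4. The loop complex of the partition algebra

From now on $R=k$ is a field of characteristic $p>0$, and $\delta=0$. Write $\mathcal P_n$ and $\mathcal R_n$ for the partition and rook categories on $0,\dots,n$. The complex $L$ is that of $\mathcal P_n$.

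Let $T$ be the graded-commutative algebra generated by $\mathcal Y$ with the following relations:

- $y^2=0$ for exterior $y$;
- $y^p=0$ for all other $y$;
- all monomials of weight greater than $n$ vanish.

**Proposition 3.** The space $H_i(L)$ is dual to $\bigoplus_{m-s=i}\operatorname{Tor}^T_s(k,k)_m$, where $m$ is the internal degree.

Because $\delta=0$, the module $k_0$ supported at the object $0$ is a module over each of these categories $\mathcal C$. Let $B(\mathcal C)$ be the normalized bar complex computing $\operatorname{Tor}^{\mathcal C}_*(k_0,k_0)$. Its basis in degree $r$ consists of strings of $r$ non-identity diagrams from $0$ to $0$. These strings may also pass through $0$ in between.

Cutting a string at its visits to $0$ makes $B(\mathcal C)$ a dg coalgebra. It equals $k$ in degree $0$ and vanishes in degree $1$. Nonempty strings with no interior visit to $0$ are primitive.

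Write $\Omega$ for the cobar construction. It preserves quasi-isomorphisms between such coalgebras, because its word-length filtration is finite in each degree.

**Lemma 4.** There is a quasi-isomorphism $L\to\Omega B(\mathcal P_n)$.

*Proof.* A basis element of the cobar construction is a string in which some interior visits to $0$ are marked as cuts. Up to the usual signs, $L$ is the subcomplex spanned by strings with no interior visits.

Filter by the total number of diagrams. This filtration is finite in each degree, and the associated graded differential only introduces cuts. For a fixed string with $s$ interior visits, we get the $s$th tensor power of $k\xrightarrow{\ \cong\ }k$. This is acyclic unless $s=0$. ∎

Put $B=B(\mathcal R_\infty)$. The *weight* of a rook string is the number of connected components of its concatenated picture. The differential preserves weight, since closing a component gives zero. The span $B_{\le n}$ of strings of weight at most $n$ is a dg subcoalgebra of $B(\mathcal R_n)$.

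**Lemma 5.** The inclusions $B_{\le n}\subset B(\mathcal R_n)\subset B(\mathcal P_n)$ are quasi-isomorphisms.

*Proof.* For either category, identify $X_j$ with $\Delta(K_j)$ by Lemma 2. A diagram $g$ sends $(\pi;b_1\wedge\dots\wedge b_j)$ to zero if forming $g\pi$ closes a component. Otherwise it sends it to $(g\pi;\bar b_1\wedge\dots\wedge\bar b_j)$, where $\bar b$ is the block that $b$ becomes. Indeed, closing an unmarked component gives $\delta=0$, while closing or merging marked blocks lowers the number of through blocks.

The map $\partial$ is contraction with the functional sending each block to $1$. It therefore commutes with $g$. So $X$, and likewise $X'$, is a resolution of $k_0$ by $\Lambda$-modules.

By Lemma 1, the resulting spectral sequence for $\operatorname{Tor}^\Lambda_*(k_0,k_0)$ has first page
$$\bigoplus_{i,j\le n}\operatorname{Tor}^\Lambda_*(X'_i,X_j)=\bigoplus_{j\le n}\operatorname{Tor}_*^{kS_j}(K_j,K_j).$$
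The rook resolutions include into the partition resolutions, and the inclusion is the identity on each $K_j$. By the naturality in Lemma 1, it induces an isomorphism of first pages. This proves that the second inclusion is a quasi-isomorphism.

Now grade rook diagrams by their number of singleton blocks. This number is additive under nonzero compositions, and a string of weight $w$ has grade $2w$. Give $X(m)$ and $X'(m)$ grade $m$. The spectral sequence is then graded, and its $j$th summand has grade $2j$. So the homology of $B(\mathcal R_n)$ lies in weights at most $n$. This proves the claim for the first inclusion. ∎

Disjoint union of diagrams and the shuffle map make $B$ a dg algebra. A shuffle of two strings visits $0$ exactly when both strings are at $0$. Cutting there gives a shuffle of the initial segments and a shuffle of the final segments, with the Koszul sign. Hence $B$ is a dg bialgebra.

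For a finite set $I$, let $B[I]$ be the complex of rook strings whose components are labelled bijectively by $I$. The group $S_I$ acts freely on its basis. The coinvariants form the weight $|I|$ part of $B$.

**Lemma 6.** The homology of $B[I]$ is the trivial $S_I$-module $k$, in degree $2|I|$. Consequently $H_*(B)$ is the algebra in (M) with $d=2$.

*Proof.* The objects of the tensor power $\mathcal R_1^{\otimes I}$ are the subsets of $I$. Its basic morphisms $J\to J'$ are indexed by their sets of through strands, which are the subsets of $J\cap J'$. Say that a label is *born* in such a morphism if it lies in $J'$ and is not a through strand. Counting the births of each label grades the category by $\mathbb N^I$.

Pass to the equivalent category whose objects are linearly ordered subsets of $I$. Then $B[I]$ is exactly the part of its bar complex in which every label is born once.

The part of $B(\mathcal R_1)$ with one birth is spanned by the single string $0\to1\to0$, of degree $2$. By Morita invariance and the Künneth formula, $H_*(B[I])$ is spanned by the shuffle product of $|I|$ copies of this string. Its class does not depend on the order of the factors, since they have even degree.

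Taking coinvariants identifies the weight $w$ homology of $B$ with $H_{*-2w}(S_w;k)$. The product $B[I]\otimes B[I']\to B[I\sqcup I']$ is equivariant and preserves the generators just described. So it induces the product in (M). ∎

**Lemma 7.** The algebra $H_*(B)$ is generated by classes of primitive cycles of $B$.

*Proof.* An elementary abelian $p$-subgroup of $S_w$ lies in the product of its images on its orbits, and each image acts regularly on its orbit. By (Q), it therefore suffices to treat the classes coming from $H_*(E;k)$, where $E$ is elementary abelian and acts regularly on a set $I$.

Let $B'\subset B[I]$ be spanned by the strings with no interior visit to $0$. We show that the map on coinvariants
$$H_*(B'_E)\to H_*(B[I]_E)=H_{*-2|I|}(E;k)$$
is surjective. This suffices, since forgetting labels sends $B'$ to primitive elements.

Let $\zeta\in H^*(E;k)$ be the product of the Bocksteins of all nonzero elements of $H^1(E;\mathbb F_p)$. It restricts to zero on every proper subgroup. It is not a zero divisor, because it is a nonzero element of a polynomial subalgebra over which $H^*(E;k)$ is free.

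Filter $B[I]/B'$ by the number of interior visits to $0$. This filtration is finite. The quotient with $r\ge1$ visits is a direct sum of complexes indexed by the ordered partitions of $I$ into $r+1$ nonempty parts. Since $E$ is transitive, each such partition has a proper stabilizer. So every filtration quotient is a sum of complexes induced from proper subgroups. It follows that a power of $\zeta$ kills $H^*((B[I]/B')_E)$.

By Lemma 6, $H^*(B[I]_E)$ is free of rank one over $H^*(E;k)$. The map
$$H^*((B[I]/B')_E)\to H^*(B[I]_E)$$
therefore vanishes. So $H^*(B[I]_E)\to H^*(B'_E)$ is injective. Dualizing gives the claim. ∎

*Proof of Proposition 3.* By Lemma 7, we can choose primitive cycles, homogeneous in degree and weight, whose classes form a basis of the indecomposables of $H_*(B)$. By Lemma 6 and (M), they can be indexed by $\mathcal G_2$ and they generate $H_*(B)$ freely.

The $p$th power of a primitive cycle is a primitive cycle if its degree is even or $p=2$. So we obtain a primitive cycle for each $y\in\mathcal Y$.

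Fix a total order on $\mathcal Y$. Consider the ordered monomials in these cycles, with exponent less than $2$ for exterior $y$ and less than $p$ for all other $y$. Their classes form a basis of $H_*(B)$. Since the generators are primitive, the monomials span a subcoalgebra $C\subset B$ with zero differential. The inclusion $C_{\le n}\subset B_{\le n}$ is a quasi-isomorphism.

The coalgebra $C$ is the tensor product of the coalgebras spanned by the allowed powers of each $y$. Since $i!$ is invertible for $i<p$, the graded dual of $C_{\le n}$ is $T$. Lemmas 4 and 5 give
$$L\simeq\Omega B(\mathcal P_n)\simeq\Omega C_{\le n}.$$
The last complex is of finite type and is dual to the bar complex of $T$. ∎

## 5. A minimal resolution

We construct the minimal resolution of $k$ over $T$ from Tate's resolutions and Golod's construction (see [Av]). The new point is a basis of Koszul-type cycles whose weights all exceed $n/2$, so that their products vanish.

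Discard the variables of weight greater than $n$. According as $y$ is exterior, polynomial or truncated, let $\Theta_y$ be $k[y]/(y^2)$, $k[y]$ or $k[y]/(y^p)$. Put $\Theta=\bigotimes_y\Theta_y$. If $y$ is polynomial, then $y^p$ has weight greater than $n$. Hence
$$T=\Theta/(\text{weight}>n).$$

In this section *degree* means internal degree minus homological degree. Thus differentials raise degree by one.

Let $y$ have degree $m$ and weight $w$. The minimal resolution $F_y$ of $k$ over $\Theta_y$ is a graded-commutative dg algebra, constructed as follows.

- Adjoin $\xi$ of degree $m-1$, with $\partial\xi=y$. This is a divided power variable if $y$ is exterior, and an exterior variable otherwise.
- If $y$ is truncated, also adjoin a divided power variable $\tau$ of degree $pm-2$, with $\partial\tau=y^{p-1}\xi$.

Give $\xi$ and $\tau$ weight zero. The basis monomials other than $1$ fall into pairs $a\mapsto b=\partial a$. Call $\operatorname{wt}b-\operatorname{wt}a$ the *jump* of the pair.

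| type of $y$ | pair | jump |
|---|---|---|
| exterior | $\xi^{(r+1)}\mapsto y\xi^{(r)}$ | $w$ |
| polynomial | $y^i\xi\mapsto y^{i+1}$ | $w$ |
| truncated | $y^i\xi\tau^{(r)}\mapsto y^{i+1}\tau^{(r)}$, for $i\le p-2$ | $w$ |
| truncated | $\tau^{(r+1)}\mapsto y^{p-1}\xi\tau^{(r)}$ | $(p-1)w$ |

The table shows three things.

- (i) Every jump lies between $1$ and $n$.
- (ii) Each member of a pair has weight either $0$ or at least the jump of that pair.
- (iii) The series $\varphi_{y,J}$ counts $1$ together with the members of all pairs of jump at least $J$, with $u$ recording weight and $t$ recording degree.

Put $F=\bigotimes_yF_y$ and $\bar F=T\otimes_\Theta F=F/(\text{weight}>n)$.

**Lemma 8.** There is a set $\mathcal N$ of monomial cycles in $\bar F$ such that:

- the classes of $\{1\}\cup\mathcal N$ form a basis of $H(\bar F)$;
- every element of $\mathcal N$ has weight greater than $n/2$;
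- the generating series of $\mathcal N$ by degree is $N(t)$.

*Proof.* The complex $F$ is the direct sum of $k$ and subcomplexes $F_\alpha$. Here $\alpha$ selects one pair for each variable in a nonempty finite set, and $F_\alpha$ is the tensor product of the selected two-term complexes.

For each $\alpha$, choose a selected pair $a\mapsto b$ of least jump $J$. Up to sign, the monomials of $F_\alpha$ are $ag$ and $bg$, where $g$ runs through the monomials in the other factors. Put
$$\mathcal N_\alpha=\{ag:\ n-J<\operatorname{wt}(ag)\le n\},\qquad\mathcal N=\bigcup_\alpha\mathcal N_\alpha.$$
Every term of the differential on $F_\alpha$ raises weight by at least $J$. So these monomials are cycles in $\bar F$.

The quotient of $\bar F_\alpha$ by their span has basis $ag,bg$, for those $g$ with $\operatorname{wt}(bg)\le n$. It is the cone of an identity map, and so it is acyclic. This proves the first claim.

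An element of $\mathcal N_\alpha$ has weight greater than $n-J$. By (i), this weight is positive. By (ii) and the minimality of $J$, it is at least $J$. Adding the two inequalities proves the second claim.

By (iii), $\Phi_J-\Phi_{J+1}$ counts the monomials in those $F_\alpha$ whose least jump is $J$. Division by $1+tu^J$ retains the monomials of the form $ag$. Extracting the weights $n-J+1,\dots,n$ and summing over $J$ gives $N(t)$. ∎

### Proof of Theorem C

Let $V$ have a basis $\{v_\gamma:\gamma\in\mathcal N\}$. Give $v_\gamma$ the internal degree of $\gamma$ and homological degree one higher, so that $|v_\gamma|=|\gamma|-1$. On the free $T$-module $\bigoplus_{r\ge0}\bar F\otimes V^{\otimes r}$, define
$$\partial(x\otimes v_{\gamma_1}\cdots v_{\gamma_r})=\partial x\otimes v_{\gamma_1}\cdots v_{\gamma_r}+(-1)^{|x|}x\gamma_1\otimes v_{\gamma_2}\cdots v_{\gamma_r}.$$
The second term is omitted when $r=0$. By Lemma 8, the product of any two elements of $\mathcal N$ has weight greater than $n$ and vanishes. Hence $\partial^2=0$.

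Consider the subcomplex $\bigoplus_r(k\oplus k\mathcal N)\otimes V^{\otimes r}$. Filtering by $r$ and using Lemma 8 shows that its inclusion is a quasi-isomorphism. Within it, the differential matches $1\otimes v_{\gamma_1}\cdots v_{\gamma_r}$ with $\gamma_1\otimes v_{\gamma_2}\cdots v_{\gamma_r}$, leaving only $1\otimes1$. We have therefore constructed a free resolution of $k$ over $T$.

The resolution is minimal, because all jumps and all weights in $\mathcal N$ are positive. Its free generators have generating series
$$\frac{\Phi_1(0,t)}{1-t^{-1}N(t)}=\ell_n(t).$$
By Proposition 3, this is the Poincaré series of $H_*(L)$. Theorem A and the Künneth formula now give the formula in Theorem C.

It remains to prove the dichotomy. Let $n\ge2$. If $p\nmid n(n-1)$, then $s_n=0$ by (5). Otherwise $s_n\ne0$ and $p\le n$.

There are infinitely many variables of weight $p$. Choose $\lfloor n/p\rfloor+1$ of them, and let $\alpha$ select the pair $\xi\mapsto y$ for each. Then $\mathcal N_\alpha$ contains a monomial of weight $p\lfloor n/p\rfloor$. So $\mathcal N$ has at least two elements.

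It follows that $\ell_n(t)$ dominates $1/(1-t^a-t^b)$ coefficientwise, for some $a,b>0$. That series has radius of convergence less than $1$. Since $s_n\neq0$, so does the Poincaré series of $H_*(P_n)$. ∎
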